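# ON THE DETECTION LIMITS OF NONPARAMETRIC TESTS FOR MULTIVARIATE TIME SERIES

Claude

*Autonomous unpublished manuscript*

We study how small a departure can be detected from the hypothesis that the spectral density matrix of a stationary time series lies in a given set at every frequency. For spectra of smoothness $s>1/2$, the answer is governed by the singularities of the set. If the set is locally diffeomorphic to cones, the classical $L_2$ testing rate $n^{-2s/(4s+1)}$ is attainable if and only if all its tangent cones are linear. Testing is polynomially easier than estimation if and only if they are all algebraic. The intermediate case contains infinitely many different rates: for the hypothesis that at most $q$ canonical coherences are nonzero, the minimax rate is exactly $n^{-s/(2s+1-1/(2q+2))}$. In contrast, testing the number of dynamic factors is as hard as estimating the spectrum, up to a logarithmic factor. The tests require neither Gaussianity nor linearity of the series.

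**1. Introduction.** Many questions about a stationary vector series ask whether its spectral density matrix $f(\lambda)$ stays in a prescribed set $M$ of matrices. For Gaussian series, independence of the components and time reversibility correspond to linear sets, and a conditional independence graph corresponds to a smooth curved one (see, e.g., Yajima and Matsuda [17]). Hypotheses of dimension reduction lead to sets with singular points. Examples are a bound on the number of nonzero canonical coherences (see Brillinger [3], Chapter 10) and a bound on the number of dynamic factors (see Geweke [7]).

Yajima and Matsuda [17] and Eichler [6] treated smooth constraints in a unified way by means of smoothed periodograms, and Dette and Paparoditis [4] developed bootstrap versions. For twice differentiable spectra, the test of [17] detects local alternatives of order $n^{-(1+\beta)/4}$, where the bandwidth exponent satisfies $1/2<\beta<3/4$. This leaves open how well any test can do, and how the answer depends on $M$.

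In this paper, we study these questions in the minimax sense. For spectra of Hölder smoothness $s$, put

$$\rho_n(k)=n^{-s/(2s+1-1/k)},\qquad 2\le k\le\infty .$$

Both ends of this scale are familiar. The rate $\rho_n(2)$ is that of Ingster [9] for a simple hypothesis, and Nadin, Krivobokova and Enikeeva [13] obtained it for the equality of two spectral densities. The rate $\rho_n(\infty)$ is that of estimation. Juditsky and Nemirovski [10] showed that, up to logarithms, it is also the rate for testing positivity of a signal in white noise. The intermediate exponents are known from testing in the $L_k$ distance (see [9]) and from estimating the $L_k$ norm for even $k$ (see Lepski, Nemirovski and Spokoiny [12]). There $k$ comes from the chosen norm. Here the distance is always $L_2$, and $k$ comes from the geometry of the hypothesis.

In parametric models, singularities change the limiting distribution of the likelihood ratio, while the local scale remains $n^{-1/2}$ (see Drton [5]). The closest nonparametric work known to us is that of Reiß and Winkelmann [14] and Steck [15] on the rank of a time-varying covariance matrix. In their problem the observations become degenerate under the null hypothesis, and the exponent of the rate does not depend on the rank.

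We obtain three kinds of results. First, we classify all constraint sets that are locally diffeomorphic to cones. Linear tangent cones give $\rho_n(2)$, a nonalgebraic tangent cone gives the exponent of estimation, and every other case lies polynomially between the two.

Second, we prove upper and lower bounds that apply to general closed sets. They give the exact rate $\rho_n(2q+2)$ for a cross-spectral matrix of rank at most $q$ and for a frequency-dependent graph with at most $q$ edges. They give $\rho_n(\infty)$, up to a logarithmic factor, for dynamic factor models.

Finally, one construction attains all the rates with finite $k$, uniformly over the null hypothesis and with no separation from the singular points. The difficulty is that smoothing does not preserve a nonconvex constraint, and that $f(\lambda)$ may approach the singular points at any distance. We replace the distance to $M$ by a function that is smooth at a particular scale, polynomially larger than the estimation error, and we estimate the integral of that function.

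Section 2 defines the problem and the statistic, Section 3 states the theorems, and Section 4 works out the examples. The theorems are proved in Section 5 from the lemmas of Section 6.

**2. Null hypotheses and test statistics.** We observe $\mathbf Z_1,\dots,\mathbf Z_n$ from a real $r$-dimensional stationary series with mean zero, where $r$ is fixed. Put $\Gamma(h)=E\mathbf Z_{t+h}\mathbf Z_t'$ and $f(\lambda)=(2\pi)^{-1}\sum_h\Gamma(h)e^{-ih\lambda}$.

Let $\mathcal H$ be the real Euclidean space of $r\times r$ Hermitian matrices, and let $\mathcal H_+$ consist of the positive definite ones. We write $|\cdot|$ for the Frobenius norm and $d(y,M)$ for the distance from $y$ to $M$. Throughout, $M$ is a nonempty, proper, relatively closed subset of $\mathcal H_+$. The null hypothesis is

$$f(\lambda)\in M\qquad\text{for all }\lambda\in[0,\pi].\tag{1}$$

The nonparametric hypothesis $f=g(f)$ of [17] is the case $M=\{y:g(y)=y\}$. Semiparametric hypotheses are discussed in Remark 2. We measure the departure from (1) by

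$$\Delta(f)=\Big(\frac1\pi\int_0^\pi d(f(\lambda),M)^2\,d\lambda\Big)^{1/2}.$$

Fix $s>1/2$ and $L>0$. Let $\|\cdot\|_s$ be the Hölder norm of order $s$ for $2\pi$-periodic functions; for integer $s$, the derivative of order $s-1$ is required to be Lipschitz. Let $\mathcal F(s,L)$ be the class of spectral density matrices with $\|f\|_s\le L$ and $f(\lambda)\ge L^{-1}I_r$. Their values lie in the compact set $\mathcal K=\{y\in\mathcal H:|y|\le L,\ y\ge L^{-1}I_r\}$.

Let $k\ge2$ be an integer. A *discrepancy of order $k$* is a family of nonnegative $C^\infty$ functions $\Phi_\tau$ on $\mathcal H$, $0<\tau\le1$, such that

$$\Phi_\tau=0\ \text{ on }M,\qquad \Phi_\tau\ge\min\{1,d(\cdot,M)/\tau\}^k\ \text{ on }\mathcal K,\qquad \sup|\Phi_\tau^{(l)}|\le C_l\tau^{-l}\quad(l\ge0).\tag{2}$$

Here $\Phi_\tau^{(l)}(y)$ is the $l$th derivative, regarded as an $l$-linear form.

Given such a family, we define the statistic. Set

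$$b=2s+1,\qquad N=n^{1/b},\qquad \varepsilon=N^{-s},\qquad \omega=\varepsilon^{1/(bk-1)^2},\qquad \tau=\varepsilon/\omega,\qquad p=\lceil bk^2\rceil .$$

Then $\varepsilon=\rho_n(\infty)=(N/n)^{1/2}$. Since $\rho_n(k)=\varepsilon^{1+1/(bk-1)}$, we also have

$$(\rho_n(k)/\tau)^k=\omega^{bk^2}.\tag{3}$$

Let $m=\lfloor n/(2p+1)\rfloor$. For $i=0,\dots,p$, block $i$ consists of the observations with $2im<t\le(2i+1)m$. Let $\hat\Gamma_i(h)$ be the average of $\mathbf Z_{t+h}\mathbf Z_t'$ over the $m-|h|$ such pairs in block $i$. Fix an even $C^\infty$ function $\chi$ with $0\le\chi\le1$, equal to one on $[-1,1]$ and to zero outside $(-2,2)$. For $1\le\nu\le m/4$, define the lag window estimator

$$\hat f_{i,\nu}(\lambda)=\frac1{2\pi}\sum_h\chi(h/\nu)\hat\Gamma_i(h)e^{-ih\lambda}.$$

The pilot estimator is $\hat f=\hat f_{0,N}$. For $i\ge1$, put

$$U_{i,0}=\hat f_{i,N}-\hat f,\qquad U_{i,j}=\hat f_{i,2^jN}-\hat f_{i,2^{j-1}N}\quad(j\ge1).$$

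For a vector $\mathbf j=(j_1,\dots,j_l)$ of nonnegative integers, write $|\mathbf j|=\sum_i j_i$ and $j^*=\max_i j_i$. Let

$$J_l=\{\mathbf j:\ b|\mathbf j|-j^*\le\log_2N\}.$$

The test statistic is

$$T_n=\frac1\pi\int_0^\pi\Big\{\Phi_\tau(\hat f)+\sum_{l=1}^p\frac1{l!}\sum_{\mathbf j\in J_l}\Phi_\tau^{(l)}(\hat f)[U_{1,j_1},\dots,U_{l,j_l}]\Big\}\,d\lambda .$$

It is defined for large $n$, because $\mathbf j\in J_l$ implies $2^{j^*}N\le n^{1/(2s)}=o(n)$. Given $A>0$, we reject (1) when

$$T_n>A\omega^{bk^2}\qquad\text{or}\qquad\sup_{0\le\lambda\le\pi}d(\hat f(\lambda),M)>\tau/2.\tag{4}$$

**3. Theorems.** The model $\mathcal P$ is any set of laws that satisfy the following assumptions with common constants, and that includes all zero-mean Gaussian laws with $f\in\mathcal F(s,L)$:

(A1) $\mathbf Z_t$ is strictly stationary with mean zero, and $f\in\mathcal F(s,L)$;

(A2) for each $q\ge2$ and all $a_1,\dots,a_q$,
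$$\sum_{t_1,\dots,t_{q-1}}|\operatorname{cum}(Z_{a_1t_1},\dots,Z_{a_{q-1}t_{q-1}},Z_{a_q0})|\le\kappa_q<\infty;$$

(A3) the absolute regularity coefficient at lag $h$ is at most $\beta_h$, where $\beta_h\to0$.

For Gaussian series, (A2) and (A3) follow from (A1) by Lemma 1.

Fix $\alpha\in(0,1/2)$. The minimax separation $\rho_n^*$ is the infimum of all $\rho$ for which some test has level $\alpha$ under (1) and power at least $1-\alpha$ whenever $\Delta(f)\ge\rho$, uniformly over $\mathcal P$. The letters $c$ and $C$ denote positive constants that depend neither on $n$ nor on the law in $\mathcal P$. All bounds are for sufficiently large $n$.

A cone is a nonempty set invariant under multiplication by positive numbers. We call $M$ *locally conical* if, for each $x\in M$, there are a closed cone $\mathcal C_x\subset\mathcal H$ and a $C^\infty$ diffeomorphism $\Psi$ from a ball $V$ centered at $0$ onto a neighborhood of $x$, such that

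$$\Psi(0)=x,\qquad \Psi'(0)=\mathrm{id},\qquad \Psi(\mathcal C_x\cap V)=M\cap\Psi(V).$$

Then $\mathcal C_x$ is the tangent cone of $M$ at $x$. A set is *algebraic* if it is the common zero set of a family of real polynomials.

We attach two indices to such a set. A *$k$-pair* $(\mu_0,\mu_1)$ consists of two finitely supported probability measures that give the same integral to every polynomial of degree less than $k$. It is a $k$-pair *for* $\mathcal C$ if $\mu_0(\mathcal C)=1$ and $\mu_1(\mathcal C)<1$. Let $k_-$ be the supremum of the $k$ for which some $\mathcal C_x$ has a $k$-pair. Let $k_+(\mathcal C)$ be the least even $k\ge2$ for which some homogeneous polynomial $Q$ of degree $k$ satisfies

$$Q=0\ \text{ on }\mathcal C,\qquad Q\ge d(\cdot,\mathcal C)^k\ \text{ on }\mathcal H,\tag{5}$$

with $k_+(\mathcal C)=\infty$ if there is none. Put $k_+=\sup_xk_+(\mathcal C_x)$. Integrating $Q$ shows that $k_-\le k_+$.

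THEOREM 1. *Suppose that $M$ is locally conical, that each connected component of $M$ contains a real matrix, and that $L\ge L_0(M,s)$.*

(i) *If every $\mathcal C_x$ is a linear space, then $c\rho_n(2)\le\rho_n^*\le C\rho_n(2)$.*

(ii) *If every $\mathcal C_x$ is algebraic and some $\mathcal C_x$ is not linear, then $c\rho_n(4)\le\rho_n^*\le C\rho_n(k)$ for some finite $k$.*

(iii) *If some $\mathcal C_x$ is not algebraic, then $\rho_n^*=\rho_n(\infty)\,n^{o(1)}$.*

*Moreover, if $k_+<\infty$, then*

$$c\rho_n(k_-)\le\rho_n^*\le C\rho_n(k_+).\tag{6}$$

The condition on the components only excludes parts of $M$ that no null spectrum can visit, since $f$ is continuous and $f(0)$ is real.

Theorem 1 rests on the next two results, in which $M$ need not be locally conical.

THEOREM 2. *If $M$ has a discrepancy of order $k$, then the test* (4) *has size at most $C/A+o(1)$, and power at least $1-C/A-o(1)$ against $\Delta(f)\ge(2A)^{1/k}\rho_n(k)$, uniformly over $\mathcal P$. The constant $C$ and the $o(1)$ terms do not depend on $A$. In particular, $\rho_n^*=O(\rho_n(k))$. For every $M$, $\rho_n^*=O(\rho_n(\infty))$.*

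Call $x\in M$ *attainable* if some $C^\infty$ spectral density matrix $f_0$ satisfies (1) and equals $x$ on $[\pi/3,2\pi/3]$. Every real $x\in M$ is attainable, with $f_0\equiv x$. A vector $v\in\mathcal H$ is *inner* at $x$ if some $C^\infty$ arc $\gamma_v:[0,\delta]\to M$ has $\gamma_v(0)=x$ and $\gamma_v'(0)=v$. It is *outer* if $\liminf_{u\downarrow0}d(x+uv,M)/u>0$.

THEOREM 3. *Let $x$ be attainable, and let $L\ge L_0(f_0,s)$.*

(i) *Suppose that there is a $k$-pair, $k\ge2$, such that all atoms of $\mu_0$ are inner at $x$ and some atom of $\mu_1$ is outer. Then $\rho_n^*\ge c\rho_n(k)$.*

(ii) *If some $v$ is inner at $x$ while $-v$ is outer, then $\rho_n^*\ge c\rho_n(\infty)/(\log n)^2$.*

REMARK 1. (i) Several tools come from earlier work. The expansion of an integral functional about a pilot estimator follows Birgé and Massart [1]. The truncation of multilinear terms across scales follows Kerkyacharian and Picard [11] (see also Tchetgen et al. [16]). Priors with matching moments are used in [9], [10] and [12], and Theorem 3(ii) is a spectral analog of the bound in [10]. The circulant approximation in Lemma 4 is a multivariate version of a step in Golubev, Nussbaum and Zhou [8]. The new ingredients are the discrepancy (2), its construction from tangent cones, and the scale $\tau$, at which the term of order $k$ dominates the terms of both lower and higher order.

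(ii) Case (iii) of Theorem 1 is not confined to one-sided constraints. In three real coordinates, the closure of the graph $z=x^3/(x^2+y^2)$ is a symmetric cone that is smooth away from the origin. It is not algebraic, since every polynomial vanishing on it also vanishes on the $z$-axis.

(iii) The results concern rates. The test uses $s$, its critical value is conservative, and we make no claim about small samples. The two indices in (6) are not claimed to coincide for every cone. When they differ, the exponent within case (ii) is only bracketed.

**4. Examples.** In this section $r\ge2$ and $L$ is sufficiently large. For non-Gaussian series, all hypotheses refer to the second-order structure.

EXAMPLE 1 (*Smooth constraints*). Independence, time reversibility and equality of the autocovariance functions correspond to the intersection of $\mathcal H_+$ with a linear space containing $I_r$. An incomplete conditional independence graph corresponds to the image of such a set under $y\mapsto y^{-1}$. These sets are connected manifolds, so Theorem 1(i) gives $\rho_n^*\asymp n^{-2s/(4s+1)}$. For $s=2$ this is $n^{-4/9}$, whereas the local alternatives in [17] are of larger order than $n^{-7/16}$.

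EXAMPLE 2 (*The number of canonical coherences*). Split $\mathbf Z_t$ into subvectors of dimensions $r_1$ and $r_2$, and let $y_{12}$ be the corresponding $r_1\times r_2$ block of $y$. At most $q$ canonical coherences are nonzero at each frequency exactly when (1) holds with

$$M=\{y\in\mathcal H_+:\operatorname{rank}y_{12}\le q\}.$$

COROLLARY 1. *For $0\le q<\min(r_1,r_2)$,*

$$\rho_n^*\asymp n^{-s/(2s+1-1/(2q+2))}.$$

PROOF. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $X=y_{12}$. On $\mathcal K$ we have $d(y,M)\le C\sigma_{q+1}$. Indeed, truncating the singular value decomposition preserves positive definiteness when $\sigma_{q+1}$ is small, and $d(\cdot,M)$ is bounded on $\mathcal K$.

Let $e_{q+1}$ be the elementary symmetric polynomial of degree $q+1$, and put

$$\Phi_\tau(y)=C\,e_{q+1}\Big(\frac{\sigma_1^2}{\sigma_1^2+\tau^2},\frac{\sigma_2^2}{\sigma_2^2+\tau^2},\dots\Big).$$

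This vanishes on $M$ and is at least $C2^{-q-1}\min(1,\sigma_{q+1}/\tau)^{2q+2}$. It is a polynomial in the entries of $X^*X(X^*X+\tau^2I)^{-1}$. That matrix is a diagonal block of $I-\tau^2(Y+i\tau I)^{-1}(Y-i\tau I)^{-1}$, where $Y$ is $y$ with its diagonal blocks set to zero. Both resolvents have operator norm at most $1/\tau$. Hence (2) holds with $k=2q+2$, and Theorem 2 gives the upper bound.

For the lower bound, take $x=I_r$. Let $v(u)\in\mathcal H$ have zero diagonal blocks and

$$v(u)_{12}=\operatorname{diag}(u-1,u-2,\dots,u-q-1,0,\dots,0).$$

The vectors $v(1),\dots,v(q+1)$ are inner, by way of straight arcs. The vector $v(0)$ is outer, since its off-diagonal block has rank $q+1$. Lemma 6(iii) and the affine map $v$ provide a $(2q+2)$-pair to which Theorem 3(i) applies. $\square$

For $s=2$ and $q=0,1,2,\dots$, the exponents are $4/9,\ 8/19,\ 12/29,\dots$. They decrease to the estimation exponent $2/5$.

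EXAMPLE 3 (*A sparse graph that varies with frequency*). Let $y^{ij}$ denote the entries of $y^{-1}$. Let $M$ be the set on which at most $q$ of the $y^{ij}$, $i<j$, are nonzero, where $0\le q<r(r-1)/2$. Then again $\rho_n^*\asymp\rho_n(2q+2)$.

To see this, note that on $\mathcal K$ the distance to $M$ is at most a constant times the $(q+1)$st largest of the $|y^{ij}|$, $i<j$. A discrepancy of order $2q+2$ is therefore obtained by applying $Ce_{q+1}$ to the numbers $|y^{ij}|^2/(|y^{ij}|^2+\tau^2)$ and multiplying by a smooth cutoff that equals one on $\mathcal K$ and has compact support in $\mathcal H_+$.

For the lower bound, let $v(u)$ be the real symmetric matrix with $u-1,\dots,u-q-1$ in $q+1$ positions above the diagonal and zeros elsewhere on and above it. Then $v(1),\dots,v(q+1)$ are inner at $I_r$, by way of the arcs $t\mapsto(I_r-tv)^{-1}$, and $v(0)$ is outer. We conclude as in Corollary 1.

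EXAMPLE 4 (*The number of dynamic factors*). Let $M$ consist of the positive definite matrices $\Lambda\Lambda^*+D$, where $\Lambda$ is a complex $r\times q$ matrix and $D$ is diagonal and nonnegative.

COROLLARY 2. *For $1\le q\le r-2$,*

$$cn^{-s/(2s+1)}(\log n)^{-2}\le\rho_n^*\le Cn^{-s/(2s+1)}.$$

PROOF. The matrix $v$ whose entries all equal one is inner at $I_r$. Suppose that $\Lambda\Lambda^*+D=I_r-uv+E$ with $u>0$. The matrix $\Lambda\Lambda^*+uv$ has rank at most $q+1<r$, its diagonal entries are at least $u$, and its off-diagonal part is that of $E$. Since it is singular, this off-diagonal part has operator norm at least $u$. Thus $|E|\ge u$, and $-v$ is outer. Theorems 2 and 3(ii) now apply. $\square$

REMARK 2. Separability and equality of the autocorrelation functions are the semiparametric hypotheses of [17]. Both have the form $Rf(\lambda)R'\in M$, where $R=R(\Gamma(0))$ is a smooth, invertible, real matrix function. For the first, $R=\Gamma(0)^{-1/2}$ and $M$ consists of the positive multiples of $I_r$. For the second, $R=(\operatorname{diag}\Gamma(0))^{-1/2}$ and $M$ consists of the matrices with constant diagonal.

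The finite-$k$ bound of Theorem 2 extends to all hypotheses of this form, with separation $\Delta(RfR')$ and with $\mathcal K$ suitably enlarged. Apply (4) to $\hat R\mathbf Z_t$, where $\hat R=R(\hat\Gamma_0(0))$. The event $|\hat R-R|\le1$ depends only on block 0 and has probability tending to one. On it, the proof of (8) below applies to $y\mapsto\Phi_\tau(\hat Ry\hat R')$. Replacing $\hat R$ by $R$ changes the integral being estimated by $O_p(n^{-1/2}/\tau)=O_p(\omega\varepsilon^{1/(b-1)})$, which is $o_p(\omega^{bk^2})$ by (12) with $l=1$. It changes the supremum in (4) by $o_p(\tau)$.

For the two hypotheses just named, the resulting rate $\rho_n(2)$ is optimal. In the proof of Theorem 3, take $f_0\equiv I_r$, $\mu_0=\delta_0$ and $\mu_1$ uniform on $\pm\operatorname{diag}(1,-1,0,\dots,0)$. With the amplitude $a$ used there, $\Gamma(0)=2\pi I_r+o_p(a)$ under the prior, so the alternatives remain separated by $ca$.

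**5. Proofs of theorems.** Put $f_\nu(\lambda)=(2\pi)^{-1}\sum_h\chi(h/\nu)\Gamma(h)e^{-ih\lambda}$, so that $E\hat f_{i,\nu}=f_\nu$. This is the convolution of $f$, at scale $1/\nu$, with a Schwartz kernel that has integral one and vanishing moments of all positive orders. By Taylor's formula,

$$\sup_\lambda|f(\lambda)-f_\nu(\lambda)|\le C\nu^{-s}.\tag{7}$$

For a random variable or matrix $X$, write $\|X\|_{L^q}=(E|X|^q)^{1/q}$.

PROOF OF THEOREM 1. The upper bounds follow from Theorem 2 and Lemma 7. In case (i) we have $k_+=2$, because the squared distance to a linear space is a quadratic form.

For the lower bounds, note that each $x\in M$ is joined to all nearby points of $M$ by the smooth arcs $u\mapsto\Psi(uv)$, $v\in\mathcal C_x$. By connectedness, $x$ is joined to a real matrix by a piecewise smooth path in $M$. We reparametrize the path so that it is constant near its ends and junctions. Traverse it on $[0,\pi/3]$, stay at $x$, return on $[2\pi/3,\pi]$, and set $f_0(-\lambda)=\overline{f_0(\lambda)}$. This shows that $x$ is attainable.

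The vectors in $\mathcal C_x$ are inner. All others are outer, since $d(x+uv,M)/u\to d(v,\mathcal C_x)$ as $u\downarrow0$. By Theorem 3(i), a $k$-pair for $\mathcal C_x$ therefore gives $\rho_n^*\ge c_k\rho_n(k)$, with $L_0$ independent of $k$.

Since $\mathcal H_+$ is connected, $M$ has a boundary point $x$ in $\mathcal H_+$, and there is some $w\notin\mathcal C_x$. Then $\delta_0$ and $(\delta_w+\delta_{-w})/2$ form a 2-pair for $\mathcal C_x$. This proves (i), shows that $k_-\ge2$, and completes the proof of (6). Part (ii) follows from Lemma 6(ii). In case (iii), Lemma 6(i) gives $\rho_n^*\ge c_k\rho_n(k)$ for every $k$, which is the required bound. $\square$

PROOF OF THEOREM 2. By (A3), the joint law of the blocks is within $p\beta_m=o(1)$ of the product of their laws in total variation. We may thus treat the blocks as independent. The main step is to show that

$$E|T_n-\Theta|\le C\omega^{bk^2},\qquad\text{where}\quad\Theta=\frac1\pi\int_0^\pi\Phi_\tau(f(\lambda))\,d\lambda.\tag{8}$$

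Put $u_0=f_N-\hat f$ and $u_j=f_{2^jN}-f_{2^{j-1}N}$ for $j\ge1$, so that $f-\hat f=\sum_{j\ge0}u_j$. Put $\xi_{i,j}=U_{i,j}-u_j$. This is centered and depends only on block $i$. By (7) and Lemma 2, for every $q\ge2$ and uniformly in $\lambda$,

$$\|u_j(\lambda)\|_{L^q}\le C_q\varepsilon2^{-sj},\qquad\|\xi_{i,j}(\lambda)\|_{L^q}\le C_q\varepsilon2^{j/2}.\tag{9}$$

Expand $\Phi_\tau(f)$ about $\hat f$ to order $p$. We obtain

$$\Theta=\frac1\pi\int_0^\pi\Big\{\Phi_\tau(\hat f)+\sum_{l=1}^p\frac1{l!}\sum_{\mathbf j}\Phi_\tau^{(l)}(\hat f)[u_{j_1},\dots,u_{j_l}]\Big\}\,d\lambda+R_n,$$

where $E|R_n|\le C(\varepsilon/\tau)^{p+1}\le C\omega^{bk^2}$ by (2) and (9). We compare this expansion with $T_n$ term by term.

A term with $\mathbf j\notin J_l$ is absent from $T_n$. By (9) and Hölder's inequality, its expected absolute value is at most

$$C\omega^l2^{-s|\mathbf j|}.\tag{10}$$

For $\mathbf j\in J_l$, the difference between the corresponding integrals is the sum, over nonempty $S\subset\{1,\dots,l\}$, of

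$$Y_S=\int_0^\pi\Phi_\tau^{(l)}(\hat f)[V_1,\dots,V_l]\,d\lambda,$$

where $V_i=\xi_{i,j_i}$ for $i\in S$ and $V_i=u_{j_i}$ otherwise. Choose $i_0\in S$ with the largest $j_i$, and condition on all blocks except block $i_0$. Then $Y_S=\int_0^\pi\langle\xi_{i_0,j_{i_0}},g\rangle\,d\lambda$ for a fixed function $g$ with $|g|\le C\tau^{-l}\prod_{i\ne i_0}|V_i|$. Lemma 2 and (9) give

$$EY_S^2\le Cn^{-1}\tau^{-2l}\varepsilon^{2(l-1)}\prod_{i\in S\setminus\{i_0\}}2^{j_i}.$$

The set $S\setminus\{i_0\}$ omits an index at which $j_i=j^*$. Since $n^{-1}=\varepsilon^2/N$, it follows that

$$E|Y_S|\le C\omega^lN^{-1/2}2^{(|\mathbf j|-j^*)/2}.\tag{11}$$

Apart from the constants, (11) is at most (10) exactly when $\mathbf j\in J_l$. Each $\mathbf j$ therefore contributes the smaller of the two bounds. By Lemma 3, the terms of order $l$ contribute at most $C\omega^l\varepsilon^{l/(bl-1)}$ in total, with an extra factor $\log n$ if $l=1$.

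Now we use the choice of scale. Since $\varepsilon=\omega^{(bk-1)^2}$ and

$$l(bl-1)+l(bk-1)^2-bk^2(bl-1)=b(l-k)^2,$$

we have

$$\omega^l\varepsilon^{l/(bl-1)}=\omega^{bk^2}\,\omega^{b(l-k)^2/(bl-1)}.\tag{12}$$

The last factor equals one for $l=k$ and is a negative power of $n$ for every other $l$. As $k\ge2$, it absorbs the logarithm at $l=1$. This proves (8).

Next, $u_0$ is a trigonometric polynomial of degree at most $2N$. Nikolskii's inequality $\sup|u_0|\le CN^{1/q}(\int_{-\pi}^\pi|u_0|^q)^{1/q}$, together with (7) and (9), gives $E\sup|\hat f-f|\le C_qN^{1/q}\varepsilon$. This is $o(\tau)$ for large $q$. Hence $\sup|\hat f-f|\le\tau/2$ with probability $1-o(1)$.

Under (1), the second condition in (4) fails on this event, and $\Theta=0$. The size bound follows from (8) and Markov's inequality.

Now let $\Delta(f)\ge(2A)^{1/k}\rho_n(k)$. If $d(f(\lambda),M)>\tau$ for some $\lambda\in[0,\pi]$, the second condition in (4) holds with probability $1-o(1)$. Otherwise (2), Jensen's inequality and (3) give

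$$\Theta\ge(\Delta(f)/\tau)^k\ge2A\omega^{bk^2},$$

and the power bound follows from (8).

Finally, for arbitrary $M$, the function $d(\cdot,M)$ is 1-Lipschitz, so $E|\Delta(\hat f)-\Delta(f)|\le C\varepsilon$, with any fixed number of blocks. Rejecting when $\Delta(\hat f)$ exceeds a large multiple of $\varepsilon$ proves the last assertion. $\square$

PROOF OF THEOREM 3. In case (i), put $B=\lceil n^{1/(b-1/k)}\rceil$ and $\theta=1$, and let $w$ be an outer atom of $\mu_1$.

In case (ii), put $B=\lceil n^{1/b}\rceil$, $k=\lceil\log n\rceil+1$, $\theta=(k-1)^{-2}$ and $w=-v$. Take the image under $z\mapsto zv$ of the $k$-pair in Lemma 6(iv). For the atoms $zv$ of $\mu_0$, where $0\le z\le1$, use the arcs $u\mapsto\gamma_v(zu)$.

In both cases, replace each $\mu_h$, $h=0,1$, by $(\mu_h+\delta_0)/2$, and use the constant arc for the atom $0$. Then $\mu_1(\{\theta w\})\ge c$. The atoms, and the derivatives of each order of the arcs, are bounded uniformly in $n$.

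Choose $L_0$ so that $\|f_0\|_s\le L_0/2$ and $f_0\ge2L_0^{-1}I_r$. Divide $[\pi/3,2\pi/3]$ into $B$ equal intervals. Fix a nonzero $C^\infty$ function $\varphi$ with $0\le\varphi\le1$ and compact support in $(0,1)$, and let $\varphi_i$ be its affine transplant to the $i$th interval. Put $a=\eta B^{-s}$ for a small constant $\eta\in(0,1)$.

Given $v_1,\dots,v_B$, define on the $i$th interval

$$f^{\rm lin}(\lambda)=x+a\varphi_i(\lambda)v_i,\qquad f^{\rm arc}(\lambda)=\gamma_{v_i}(a\varphi_i(\lambda)),$$

the latter when all the $v_i$ are atoms of $\mu_0$. Both functions equal $f_0$ elsewhere on $[0,\pi]$ and are extended by conjugation. The $l$th derivative of their difference from $f_0$ is at most $C_laB^l$. By interpolation, this difference has Hölder norm at most $C\eta$. Both functions therefore belong to $\mathcal F(s,L)$ when $\eta$ is small.

The null prior is the law of $f^{\rm arc}$ with the $v_i$ drawn independently from $\mu_0$. It is carried by (1). The alternative prior is the law of $f^{\rm lin}$ with the $v_i$ drawn independently from $\mu_1$. With probability tending to one, at least a fixed fraction of these $v_i$ equal $\theta w$. Since $w$ is outer, we then have

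$$\Delta(f^{\rm lin})\ge ca\theta.\tag{13}$$

We bound the total variation distance between the two resulting mixtures of Gaussian laws. We have $\sup|f^{\rm arc}-f^{\rm lin}|\le Ca^2\le C\varepsilon^2=o(n^{-1/2})$, because $s>1/2$. By Lemma 4, at a cost of $o(1)$ we may replace $f^{\rm arc}$ by $f^{\rm lin}$ and assume that the independent vectors $W_0,\dots,W_n$ of that lemma are observed.

Under both mixtures, the groups of $W_j$ belonging to different intervals are independent. The remaining $W_j$ are independent of these groups and have the same law under both. Each interval contains at most $n/B$ of the frequencies. Multiply the $W_j$ in the intervals by $(2\pi x)^{-1/2}$, and apply Lemma 5 to the images of $\mu_0,\mu_1$ under $v\mapsto x^{-1/2}vx^{-1/2}$. The $\chi^2$ divergences of the $B$ groups then have sum at most

$$\Xi=2^{r+3}B\,(C_1\eta^2nB^{-b})^k,$$

where $C_1$ depends on neither $n$ nor $\eta$.

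In case (i), $nB^{-b}\le B^{-1/k}$, so $\Xi\le2^{r+3}(C_1\eta^2)^k$. In case (ii), $nB^{-b}\le1$, so $\Xi\le2^{r+3}B/n\to0$ once $C_1\eta^2\le e^{-1}$. The total variation distance is at most $(e^\Xi-1)^{1/2}+o(1)$, which is less than $(1-2\alpha)/2$ for small $\eta$.

Thus no test has both error probabilities at most $\alpha$ at the separation (13). Since $a\theta\asymp\rho_n(k)$ in case (i) and $a\theta\asymp\rho_n(\infty)/(\log n)^2$ in case (ii), the proof is complete. $\square$

**6. Lemmas.** Lemmas 1–3 concern the model and the statistic, Lemmas 4–6 are used in the lower bounds, and Lemma 7 constructs the discrepancy.

LEMMA 1. (i) *If $\Sigma_1,\Sigma_2\ge cI$, the total variation distance between $N(0,\Sigma_1)$ and $N(0,\Sigma_2)$ is at most $|\Sigma_1-\Sigma_2|/c$.*

(ii) *Gaussian series satisfying* (A1) *satisfy* (A2) *and* (A3) *with common constants.*

PROOF. With $D=\Sigma_1-\Sigma_2$, the two Kullback–Leibler divergences have sum $\frac12\operatorname{tr}(\Sigma_1^{-1}D\Sigma_2^{-1}D)\le|D|^2/(2c^2)$. Pinsker's inequality gives (i).

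By (7) and Parseval's identity, $\sum_{|h|\ge2\nu}|\Gamma(h)|^2\le C\nu^{-2s}$. Summation over dyadic ranges gives $\sum_h|\Gamma(h)|\le C$ and $\sum_{h\ge\nu}h|\Gamma(h)|^2\le C\nu^{1-2s}$. The first bound proves (A2), since higher cumulants vanish.

Take finite stretches of the series in $t\le0$ and in $t\ge\nu$. Their joint law and the product of their laws both have covariance matrices at least $(2\pi/L)I$. The squared Frobenius distance between these matrices is at most $2\sum_{h\ge\nu}h|\Gamma(h)|^2$. By (i), we may take $\beta_\nu=C\nu^{1/2-s}$. $\square$

LEMMA 2. *Let $\xi=\hat f_{i,\nu}-f_\nu$ with $1\le\nu\le m/4$. Under* (A1) *and* (A2)*, for $q\ge2$ and any nonrandom square integrable $g:[0,\pi]\to\mathcal H$,*

$$\Big\|\int_0^\pi\langle\xi,g\rangle\,d\lambda\Big\|_{L^q}\le C_q\Big(\frac1n\int_0^\pi|g|^2d\lambda\Big)^{1/2},\qquad\|\xi(\lambda)\|_{L^q}\le C_q(\nu/n)^{1/2}.$$

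PROOF. Consider a quadratic form $X=\sum_{t,u}A_{tu}Z_{a_1t}Z_{a_2u}$. We claim that its $q$th cumulant, $q\ge2$, is at most $C_q|A|^q$ in absolute value.

By Theorem 2.3.2 of Brillinger [3], the joint cumulant of $q$ products is the sum, over the indecomposable partitions of the $q\times2$ table of factors, of the products of the cumulants of the parts. Partitions with a singleton contribute nothing. In every other indecomposable partition, each part meets at least two rows.

Fix the time differences within each part. What remains is a sum, over one time variable for each part, of a product of $q$ entries of $A$. As a function of its one or two variables, each factor has $\ell_2$ norm at most $|A|$. Each variable occurs in at least two factors. Sum out the variables one at a time, using $\sum_t\prod_i|g_i(t)|\le\prod_i\|g_i\|_{\ell_2}$, which holds for two or more factors. The result is at most $|A|^q$. By (A2), the sum over the time differences costs only a constant. This proves the claim, and hence $\|X-EX\|_{L^q}\le C_q|A|$.

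Each quantity in the lemma is, coordinatewise, a sum of a bounded number of such centered forms. Only lags $|h|\le2\nu\le m/2$ occur, each at most $m$ times. For the integral, the coefficient at lag $h$ is bounded by $C/m$ times the norm of a corresponding Fourier coefficient of $g$, extended by zero. Thus $|A|^2\le Cm^{-1}\int|g|^2$. For $\xi(\lambda)$ the coefficients are $O(1/m)$, so $|A|^2\le C\nu/m$. $\square$

LEMMA 3. *For $l\ge2$, the sum over all vectors $\mathbf j$ of $l$ nonnegative integers satisfies*

$$\sum_{\mathbf j}\min\{2^{-s|\mathbf j|},\,N^{-1/2}2^{(|\mathbf j|-j^*)/2}\}\le C_l\,\varepsilon^{l/(bl-1)}.$$

*For $l=1$, the bound holds with an extra factor $\log n$.*

PROOF. For $l=1$ the sum is $O(N^{-1/2}\log n)$, and $N^{-1/2}=\varepsilon^{1/(b-1)}$.

Let $l\ge2$, and put $u=|\mathbf j|$ and $v=lj^*-u=\sum_i(j^*-j_i)$. At most $(v+1)^l$ vectors have given values of $u$ and $v$. With $N_v=N2^{v/l}$, the summand is

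$$\min\{2^{-su},\,N_v^{-1/2}2^{u(1-1/l)/2}\}.$$

The first sequence decreases geometrically in $u$, the second increases geometrically, and they cross at the height $N_v^{-s/(b-1/l)}$. The sum over $u$ is at most a constant times this height. Multiplying by $(v+1)^l$ and summing over $v$ gives $C_lN^{-s/(b-1/l)}$, which is the stated bound. $\square$

LEMMA 4. *For $f\in\mathcal F(s,L)$, let $P_f$ be the Gaussian law of $(\mathbf Z_1,\dots,\mathbf Z_n)$. Put $\lambda_j=2\pi j/(2n+1)$. Let $W_0,\dots,W_n$ be independent centered normal vectors with $EW_jW_j^*=2\pi f(\lambda_j)$, where $W_0$ is real and the others are circular complex. Put $W_{-j}=\overline{W_j}$, and let $\tilde P_f$ be the law of*

$$(2n+1)^{-1/2}\sum_{|j|\le n}W_je^{it\lambda_j},\qquad t=1,\dots,n.$$

*Then, for $f,g\in\mathcal F(s,L)$,*

$$\|P_f-P_g\|_{\rm TV}\le Cn^{1/2}\sup|f-g|,\qquad\|P_f-\tilde P_f\|_{\rm TV}\le Cn^{1/2-s}.$$

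PROOF. The covariance matrices $\Sigma(f)$ and $\tilde\Sigma(f)$ have blocks

$$\int_{-\pi}^\pi f(\lambda)e^{i(t-u)\lambda}d\lambda\qquad\text{and}\qquad\frac{2\pi}{2n+1}\sum_{|j|\le n}f(\lambda_j)e^{i(t-u)\lambda_j}.$$

Both maps are linear and order preserving, and both send $f\equiv I_r$ to $2\pi I$. Hence both covariance matrices are at least $(2\pi/L)I$. Also, for any Hermitian function $h$, both $\Sigma(h)$ and $\tilde\Sigma(h)$ have Frobenius norm at most $2\pi(rn)^{1/2}\sup|h|$. The two maps agree on trigonometric polynomials of degree at most $n$, and in particular on $f_{n/2}$. The assertions follow from (7) and Lemma 1(i). $\square$

LEMMA 5. *Let $(\mu_0,\mu_1)$ be a $k$-pair on $\{v\in\mathcal H:|v|\le R\}$ with $\mu_0(\{0\})\ge1/2$. Let $\nu\ge1$, and let $\phi_j\in[0,1]$ be at most $\nu$ numbers. Let $G_h$ be the joint law of circular complex normal vectors that, given $v\sim\mu_h$, are independent and centered with covariance matrices $I_r+a\phi_jv$. If $2\nu R^2a^2\le1$, then*

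$$\chi^2(G_1,G_0)\le2^{r+3}(2\nu R^2a^2)^k.$$

PROOF. Let $\ell_v$ be the likelihood ratio of the law given $v$ to the law given $v=0$, and let $E_0$ denote expectation under the latter. A Gaussian integration gives

$$E_0\ell_v\ell_w=\prod_j\det(I_r-a^2\phi_j^2vw)^{-1}.$$

Put $\sigma=\mu_1-\mu_0$. Since $\int\ell_v\,d\mu_0\ge1/2$, we have $\chi^2(G_1,G_0)\le2E_0(\int\ell_v\,d\sigma)^2=2F(a^2)$, where

$$F(z)=\iint\prod_j\det(I_r-z\phi_j^2vw)^{-1}\,d\sigma(v)\,d\sigma(w).$$

On the disc $|z|\le(2\nu R^2)^{-1}$, the integrand is analytic and bounded by $(1-1/(2\nu))^{-r\nu}\le2^r$. Hence $|F|\le2^{r+2}$ there. The coefficient of $z^l$ in the integrand is a polynomial of degree at most $l$ in $v$, so $F$ has a zero of order at least $k$ at the origin. The Schwarz lemma completes the proof. $\square$

LEMMA 6. (i) *A closed cone that is not algebraic has a $k$-pair for every $k$.*

(ii) *An algebraic cone that is not linear has a 4-pair.*

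(iii) *For $d\ge1$, there is a $2d$-pair on the real line with $\mu_0$ uniform on $\{1,\dots,d\}$ and $\mu_1(\{0\})>0$.*

(iv) *For $k\ge2$, there is a $k$-pair on $[-1,1]$ with $\mu_0([0,1])=1$ and $\mu_1(\{-(k-1)^{-2}\})\ge1/\cosh2$.*

PROOF. (i) There is a point $w\notin\mathcal C$ at which every polynomial vanishing on $\mathcal C$ vanishes. By linear algebra, there are finitely many $y_i\in\mathcal C$ and real numbers $a_i$ such that $P(w)=\sum a_iP(y_i)$ for all $P$ of degree less than $k$. The measures

$$\sum a_i^+\delta_{y_i}\qquad\text{and}\qquad\delta_w+\sum a_i^-\delta_{y_i}\tag{14}$$

have equal mass and, after normalization, form the required pair.

(ii) A polynomial vanishing on a ray vanishes on the whole line, so $\mathcal C=-\mathcal C$. As $\mathcal C$ is not linear, there are $v,w\in\mathcal C$ with $v+w\notin\mathcal C$. Take the uniform laws on $\{\pm v,\pm w\}$ and on $\{(\pm v\pm w)/\sqrt2\}$.

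(iii) Consider the map $(a_i,z_i)_{i\le d}\mapsto(\sum_ia_iz_i^l)_{0\le l<2d}$. Its derivative is nonsingular at $a_i=1/d$, $z_i=i$, because a polynomial of degree less than $2d$ with $d$ double zeros vanishes identically. For small $\eta>0$, the moments of $\mu_0-\eta\delta_0$ of order less than $2d$ are therefore those of a positive measure $\mu$ with $d$ atoms. Take $\mu_1=\mu+\eta\delta_0$.

(iv) Let $K=k-1$, $w=-K^{-2}$ and $P(y)=\mathsf T_K(1-2y)$, where $\mathsf T_K$ is the Chebyshev polynomial. Let $y_0<\dots<y_K$ be the points of $[0,1]$ at which $P(y_i)=(-1)^i$. The Lagrange weights $a_i$ for extrapolating from these points to $w$ have signs $(-1)^i$. Thus

$$\sum|a_i|=P(w)=\mathsf T_K(1+2/K^2)\le\mathsf T_K(\cosh(2/K))=\cosh2,$$

and (14) gives the pair. $\square$

LEMMA 7. *If $M$ is locally conical and all its tangent cones are algebraic, then $M$ has a discrepancy of some finite order $k\le k_+$.*

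PROOF. First, $k_+(\mathcal C)<\infty$ for every algebraic cone $\mathcal C$. The homogeneous parts of a polynomial vanishing on $\mathcal C$ also vanish on it. Adding the squares of homogeneous defining equations, multiplied by suitable powers of $|y|^2$, gives a nonnegative homogeneous polynomial $P$ of even degree $e$ with zero set $\mathcal C$. The Łojasiewicz inequality (see Bochnak, Coste and Roy [2], Corollary 2.6.7) gives $P\ge c\,d(\cdot,\mathcal C)^k$ on the unit ball for some $k$, which we may take to be even and at least $e$. Then $Q=c^{-1}|y|^{k-e}P$ satisfies (5).

Say that a set *has order $k$ at $x$* if there are nonnegative smooth functions $\Phi_\tau$ on a fixed neighborhood of $x$ that satisfy the three conditions in (2) for that set throughout the neighborhood. We use four facts about this property:

- It holds at points outside the closure of the set, with $\Phi_\tau=1$.
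- It persists when $k$ increases.
- It is preserved by local diffeomorphisms, which change distances by bounded factors and preserve the derivative bounds by the chain rule.
- If some finite order holds at each point of a compact set, a finite partition of unity gives functions on all of $\mathcal H$ that satisfy (2) with this compact set in place of $\mathcal K$. Their order is the largest of the finitely many orders used.

It therefore suffices to show that $M$ has a finite order not exceeding $k_+$ at each $x\in M$. Write $\mathcal C=\mathcal C_x$, and let $W$ be the largest linear space with $\mathcal C+W=\mathcal C$. We use downward induction on $\dim W$. If $W=\mathcal H$, take $\Phi_\tau=0$.

Otherwise, consider any nonzero $u\in\mathcal C\cap W^\perp$. A dilation followed by $\Psi$ maps $\mathcal C$ near $u$ diffeomorphically onto $M$ near $x'=\Psi(\delta u)$, for small $\delta>0$. Hence $\mathcal C_{x'}$ is linearly isomorphic to the tangent cone of $\mathcal C$ at $u$.

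That tangent cone is invariant under translation by $W+\mathbb Ru$. Indeed, suppose that $(y_j-u)/t_j\to v$ with $y_j\in\mathcal C$ and $t_j\downarrow0$. For $a\in\mathbb R$ and $w\in W$, the points $(1+at_j)y_j+t_jw$ eventually lie in $\mathcal C$, and they give the tangent vector $v+au+w$. The induction hypothesis thus applies at $x'$, and $\mathcal C$ has a finite order not exceeding $k_+$ at $u$.

Consequently there are functions $G_\tau$ that satisfy (2) for the set $\mathcal C$, with the compact set $\{z\in W^\perp:1/2\le|z|\le2\}$ in place of $\mathcal K$. We may take their order $k$ finite, with $k_+(\mathcal C)\le k\le k_+$. Let $Q$ satisfy (5) with degree $k_+(\mathcal C)$, and put $\zeta(z)=\chi(|z|)-\chi(2|z|)$. For $y\in\mathcal H$ with projection $z$ onto $W^\perp$, define

$$\Phi(y)=\chi(|z|)Q(z)+\sum_{j\ge1}\zeta(2^{-j}z)\,G_{2^{-j}}(2^{-j}z).$$

The weights in this formula are nonnegative, have bounded overlap and sum to one. Every term vanishes for $y\in\mathcal C$. Every derivative of $\Phi$ is bounded, since the factor $2^{jl}$ in the bound on $G_{2^{-j}}^{(l)}$ is canceled by the dilation. Moreover, $d(y,\mathcal C)=d(z,\mathcal C)=2^jd(2^{-j}z,\mathcal C)$, so that

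$$\Phi(y)\ge\min\{1,d(y,\mathcal C)\}^k\qquad\text{for all }y\in\mathcal H.$$

The functions $\Phi(y/\tau)$ show that $\mathcal C$ has order $k$ at the origin. Transporting them by $\Psi$ shows that $M$ has order $k$ at $x$. $\square$
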